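\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\numberwithin{equation}{section}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lanbox}{\hfill\rule{0.25cm}{0.25cm}\medskip}

\begin{document}

\title{\bf HARDY-LITTLEWOOD-SOBOLEV INEQUALITIES VIA DESCENT IN THE EXPONENT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sharp Hardy-Littlewood-Sobolev inequality with exponent $\lambda$ is deduced
from the one with exponent $\lambda-2$ by averaging over $2(d+1)$ perturbations of
an almost optimal function. This yields an elementary proof, with all cases of
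equality, for every $0<\lambda<d$, and the same average proves the sharp Log-HLS
inequality.
\end{abstract}

\noindent{\bf keywords:} Hardy-Littlewood-Sobolev $|$ Sharp Constants $|$ Center of Mass.

\section{Introduction}

We show that the sharp Hardy-Littlewood-Sobolev (HLS) inequality can be proved by
induction on its exponent. One short computation bounds the best constant for
$\lambda$ in terms of the best constant for $\lambda-2$. After finitely many steps
the exponent is no longer positive, and the inequality that remains says that a sum
of squares is non-negative. In particular, we obtain the case $\lambda=d-2$,
$d\geq3$, and the Logarithmic HLS (Log-HLS) inequality for $d=2$, together with their
cases of equality. These are the results that Carlen, Carrillo and Loss \cite{CCL}
reached through the fast diffusion equation.

The proof is self-contained. It needs no rearrangement, flow, transport map or
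spherical harmonics, and it does not require knowing in advance that an optimizer
exists.

\subsection{The sharp Hardy-Littlewood-Sobolev inequality}

Let $d\geq1$ and $0<\lambda<d$, and put
$$
p=\frac{2d}{2d-\lambda}\in(1,2)\ ,\qquad h(x)=(1+|x|^2)^{-d/p}\ .
$$
Lieb \cite{L83} proved that every non-zero $f\geq0$ in $L^p(\R^d)$ satisfies
\begin{equation}\label{hls}
Q[f]:=\frac{1}{\|f\|_p^2}\int_{\R^d}\int_{\R^d}\frac{f(x)f(y)}{|x-y|^\lambda}\dd x\dd y
\ \leq\ Q[h]\ ,
\end{equation}
and that the only optimizers are the multiples of the translates and dilates of $h$.
When $\lambda=d-2$, the identities $-\Delta(1+|x|^2)^{-(d-2)/2}=d(d-2)h$ and
$\|h\|_p^p=2^{-d}|S^d|$ turn (\ref{hls}) into
\begin{equation}\label{hlsf}
\F[f]:=C_S\|f\|_{2d/(d+2)}^2-\int_{\R^d}f\,(-\Delta)^{-1}f\dd x\geq0\ ,
\qquad C_S=\frac{4}{d(d-2)}|S^d|^{-2/d}\ .
\end{equation}

Lieb's proof and the competing symmetries proof of Carlen and Loss \cite{CL90} rest
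on the strict Riesz rearrangement inequality. For $\lambda\geq d-2$ there is a proof by
inversion positivity \cite{FL10}. For $\lambda=d-2$ one may use the flow of \cite{CCL},
or prove the dual Sobolev inequality with the Brenier map, as Cordero-Erausquin,
Nazaret and Villani do \cite{CNV}.

The work closest to ours is that of Frank and Lieb \cite{FLH,FL12}. They take an
optimizer on the sphere, move its center of mass to the origin, and test the second
variation with the coordinate functions. We borrow both the normalization and the
test functions from them. Their proof has two further ingredients. One is the
existence of an optimizer, a compactness theorem at the critical exponent. The other
is a comparison of the kernels with exponents $\lambda$ and $\lambda-2$, obtained by
computing all their eigenvalues with the Funk-Hecke formula. (For the Sobolev
inequality an integration by parts replaces the second ingredient, but the first is
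still needed.) Hang and Wang \cite{HW} avoid the first ingredient by solving
subcritical problems and passing to the limit, and they keep the second. Case
\cite{Case} and Yan \cite{Yan} simplify the computations on the Sobolev side by
means of commutator identities.

Here both ingredients are removed, by two observations that we have not found in the
literature. First, the coordinate functions are bounded, so that Taylor's formula
holds with a remainder that is uniform over all functions. The test therefore applies
to an {\em almost} optimal function just as well as to an optimal one. Second, the term
with exponent $\lambda-2$ can be estimated by the sharp HLS inequality itself. This
estimate involves a weaker norm, and that gain identifies the optimizers.

\subsection{The stereographic projection}

Let $\sigma$ be the uniform probability measure on $S^d\subset\R^{d+1}$. Capital
letters $F,G$ denote functions on $S^d$, and their norms and integrals are taken with
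respect to $\sigma$. We abbreviate
$$
\iint k(t)\,FF:=\int_{S^d}\int_{S^d}k(\xi\cdot\eta)F(\xi)F(\eta)\dd\sigma(\xi)\dd\sigma(\eta)\ ,
\qquad I_\mu[F]:=\iint(1-t)^{-\mu/2}\,FF\ ,
$$
and omit $FF$ when $F=1$. Put
$$
\omega(x)=\frac{(2x,\,1-|x|^2)}{1+|x|^2}\ ,\qquad J(x)=\frac{2}{1+|x|^2}\ .
$$
The map $\omega:\R^d\to S^d$ carries $|S^d|^{-1}J^d\dd x$ to $\sigma$, and
\begin{equation}\label{chord}
1-\omega(x)\cdot\omega(y)=\tfrac12J(x)J(y)|x-y|^2\ .
\end{equation}
To $f$ we associate the function $F$ defined by $f=h\cdot(F\circ\omega)$. Since
$h=(J/2)^{d/p}$ and $d/p+\lambda/2=d$, the map $\omega$ carries $f^p\dd x$ to a
multiple of $F^p\dd\sigma$, and $Q[f]$ is a fixed multiple of
$I_\lambda[F]/\|F\|_p^2$. Thus, as in \cite{L83}, (\ref{hls}) is equivalent to
\begin{equation}\label{sph}
I_\lambda[F]\leq I_\lambda[1]\,\|F\|_p^2\qquad\text{for all }F\geq0\text{ in }L^p(S^d)\ .
\end{equation}

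The variable $t=\xi\cdot\eta$ has a density proportional to $(1-t^2)^{d/2-1}$ on
$(-1,1)$. An integration by parts therefore gives
$d\iint t\,\varphi(t)=\iint(1-t^2)\varphi'(t)$, both for $\varphi=(1-t)^{-\lambda/2}$
and for $\varphi=\log(1-t)$. The first choice reads
$d(I_\lambda[1]-I_{\lambda-2}[1])=\frac\lambda2(2I_\lambda[1]-I_{\lambda-2}[1])$. Hence
\begin{equation}\label{const}
I_{\lambda-2}[1]=(2-p)\,I_\lambda[1]\qquad{\rm and}\qquad d\iint t\log(1-t)=-1\ .
\end{equation}

\section{Descent from $\lambda$ to $\lambda-2$}

We use three classical facts. Their proofs take a few lines each and are given in the
next section.

\begin{lm}\label{finite}
The constant $C_\lambda:=\sup\{I_\lambda[F]\,:\,F\geq0,\ \|F\|_p=1\}$ is finite.
\end{lm}

\begin{lm}\label{center}
For every probability density $\rho$ on $\R^d$ there are $a\in\R^d$ and $s>0$ with
$$
\int_{\R^d}\omega\Big(\frac{x-a}{s}\Big)\rho(x)\dd x=0\ .
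$$
\end{lm}

\begin{lm}\label{pos}
If $k(t)=\sum_{n\geq0}c_nt^n$ with $c_n\geq0$ and $\sum c_n<\infty$, then every real
$F\in L^1(S^d)$ satisfies $\iint k(t)\,FF\geq\left(\int F\right)^2\iint k(t)$.
\end{lm}

Call $F$ {\em centered} if $F\geq0$, $\|F\|_p=1$ and $\int\xi\,F^p=0$. Apply
Lemma~\ref{center} to $\rho=f^p/\|f\|_p^p$. It shows that any non-zero $f\geq0$ in
$L^p(\R^d)$ can be translated, dilated and multiplied by a constant so that the
associated $F$ is centered. None of these operations changes $Q[f]$. Hence $C_\lambda$
is also the supremum of $I_\lambda$ over centered functions.

In what follows, $\eps\in(0,1/2]$, and the constants implicit in $O(\cdot)$ depend
only on $d$ and $\lambda$. The whole proof turns on the next estimate.

\begin{thm}\label{descent}
Let $F$ be centered, and let $\delta=C_\lambda-I_\lambda[F]$. Then
\begin{equation}\label{key}
(2-p)\,C_\lambda\leq I_{\lambda-2}[F]+(d+2)\frac{\delta}{\eps^2}+O(\eps)\ .
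\end{equation}
\end{thm}

\noindent{\bf Proof:} Consider the $2(d+1)$ non-negative functions
\begin{equation}\label{pert}
F_j^\pm(\xi)=(1\pm\eps\xi_j)F(\xi)\ ,\qquad j=1,\dots,d+1\ .
\end{equation}
Expand $(1\pm\eps\xi_j)^p$ by Taylor's formula and integrate against the probability
measure $F^p\dd\sigma$. The linear term drops out because $F$ is centered, so
$\|F_j^\pm\|_p^p=1+\frac12p(p-1)\eps^2\int\xi_j^2F^p+O(\eps^3)$. Raising this to the
power $2/p$ and using the definition of $C_\lambda$, we find
$$
I_\lambda[F_j^\pm]\leq C_\lambda\Big(1+(p-1)\eps^2\int\xi_j^2F^p\Big)+O(\eps^3)\ .
$$
Now average over $j$ and the sign. The average of $\xi_j^2$ is $1/(d+1)$, and
\begin{equation}\label{avg}
\frac{1}{2(d+1)}\sum_{j,\pm}(1\pm\eps\xi_j)(1\pm\eps\eta_j)=1+\frac{\eps^2}{d+1}\,t\ .
\end{equation}
Writing $t=1-(1-t)$, we obtain
$$
I_\lambda[F]+\frac{\eps^2}{d+1}\big(I_\lambda[F]-I_{\lambda-2}[F]\big)
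\leq C_\lambda+\frac{\eps^2}{d+1}(p-1)C_\lambda+O(\eps^3)\ .
$$
Substitute $I_\lambda[F]=C_\lambda-\delta$ and multiply by $(d+1)/\eps^2$. Since
$\delta\leq\delta/\eps^2$, this gives (\ref{key}). \lanbox

\begin{thm}\label{main}
Let $0<\lambda<d$, and let $f\in L^p(\R^d)$ be non-negative and non-zero. Then
$Q[f]\leq Q[h]$. Equality holds precisely when $f(x)=c\,h((x-a)/s)$ for some $c,s>0$
and $a\in\R^d$.
\end{thm}

\noindent{\bf Proof:} We use induction on $\lceil\lambda/2\rceil$. There is an
exponent $q\in[1,p)$ such that
\begin{equation}\label{lower}
I_{\lambda-2}[F]\leq I_{\lambda-2}[1]\,\|F\|_q^2\qquad\text{for all }F\geq0\text{ in }L^p(S^d)\ .
\end{equation}
Indeed, if $\lambda=2$, this is an identity with $q=1$. If $\lambda<2$, the binomial
series of $k(t)=1-(1-t)^{1-\lambda/2}$ has non-negative coefficients with sum $1$, and
Lemma~\ref{pos} gives (\ref{lower}) with $q=1$. If $\lambda>2$, then (\ref{lower}) is
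(\ref{sph}) for the exponent $\lambda-2$, with $q=2d/(2d-\lambda+2)$, and it holds by
the induction hypothesis.

Insert (\ref{lower}) and (\ref{const}) into (\ref{key}). For every centered $F$,
\begin{equation}\label{final}
C_\lambda\leq I_\lambda[1]\,\|F\|_q^2+\frac{d+2}{2-p}\,\frac{\delta}{\eps^2}+O(\eps)\ .
\end{equation}
By H\"older's inequality, $\|F\|_q\leq\|F\|_p=1$. Choose centered functions with
$\delta\to0$, and afterwards let $\eps\to0$. We get $C_\lambda\leq I_\lambda[1]$,
which is (\ref{sph}). Of course, then $C_\lambda=I_\lambda[1]$.

The functions $c\,h((x-a)/s)$ give equality by the invariance of $Q$. Conversely,
suppose $Q[f]=Q[h]$, and transform $f$ so that $F$ is centered. Then $\delta=0$, and
letting $\eps\to0$ in (\ref{final}) gives $\|F\|_q\geq1=\|F\|_p$. As $q<p$, this
forces $F$ to be constant. So the transformed $f$ is a multiple of $h$. \lanbox

The case $\lambda=d-2$ is (\ref{hlsf}) with its cases of equality. The theorem extends
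at once to real $f$ of either sign, since $Q[f]<Q[|f|]$ whenever $f$ changes sign.

\section{Finiteness, centering and positivity}

We now supply the three lemmas. The first is the diagonal HLS inequality with some
constant. We split the kernel as Hedberg does \cite{Hed}, and use symmetry in place of
the maximal function.

\medskip
\noindent{\bf Proof of Lemma~\ref{finite}:} Let $f\geq0$ and $\|f\|_p=1$. Fix $x$ with
$f(x)>0$, and put $r=f(x)^{-p/d}$. Use the bound $f(y)\leq f(x)$ where $|x-y|<r$, and
H\"older's inequality with $p'=2d/\lambda$ elsewhere. With $K=K(d,\lambda)$, this gives
$$
\int_{\{y\,:\,f(y)\leq f(x)\}}\frac{f(y)}{|x-y|^\lambda}\dd y
\leq K\big(f(x)r^{d-\lambda}+r^{-\lambda/2}\big)=2Kf(x)^{p-1}\ .
$$
Multiply by $f(x)$ and integrate. By symmetry, the set $\{f(y)\leq f(x)\}$ carries at
least half of the double integral in (\ref{hls}). Hence $Q[f]\leq4K$. \lanbox

The second lemma is due to Hersch \cite{Her}. We prove it by minimizing the function
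of Douady and Earle \cite{DE}; see also \cite{Lau}.

\medskip
\noindent{\bf Proof of Lemma~\ref{center}:} For $a\in\R^d$ and $s>0$, let
$$
\Phi(a,s)=\int_{\R^d}\rho\log\phi\dd x\ ,\qquad
\phi(x)=\frac{s^2+|x-a|^2}{s(1+|x|^2)}=A-B\cdot\omega(x)\ ,
$$
where $2sA=1+s^2+|a|^2$ and $2sB=(2a,\,1-s^2-|a|^2)$, so that $A^2-|B|^2=1$. The
function $\log\phi$ is bounded in $x$, and
$(-s\nabla_a,s\partial_s)\log\phi=\omega((x-a)/s)$. Thus $\Phi$ is differentiable, and
any critical point of $\Phi$ solves our problem. The sets $\{A\leq R\}$ are compact in
$\R^d\times(0,\infty)$, so it suffices to show that $\Phi\to\infty$ as $A\to\infty$.

By absolute continuity, there is $\kappa\in(0,1)$ such that
$\{x:e\cdot\omega(x)>1-\kappa\}$ has $\rho$-mass at most $1/3$ for every unit vector
$e$. Take $e=B/|B|$. Off this set $\phi\geq\kappa A$, while
$\phi\geq A-|B|\geq1/(2A)$ everywhere. For large $A$ we conclude that
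$\Phi\geq\frac23\log(\kappa A)-\frac13\log(2A)$, which tends to infinity. \lanbox

The third lemma is the easy direction of a theorem of Schoenberg \cite{Sch}.

\medskip
\noindent{\bf Proof of Lemma~\ref{pos}:} Let $G=F-\int F$. Since
$\int k(\xi\cdot\eta)\dd\sigma(\eta)$ does not depend on $\xi$, the difference of the
two sides equals $\iint k(t)\,GG$. The series for $k$ converges uniformly, and
$$
\iint t^n\,GG=\sum_{j_1,\dots,j_n}\Big(\int\xi_{j_1}\cdots\xi_{j_n}G\Big)^2\geq0\ .
$$
\lanbox

\section{Proof of the sharp Log-HLS inequality via the same average}

The sharp Log-HLS inequality is due to Carlen and Loss \cite{CL92} and to Beckner
\cite{Be}. Our argument does not depend on the dimension, so let $d\geq1$. Denote by
${\mathcal C}$ the set of probability densities $f$ on $\R^d$ for which $f\log f$ and
$f\log(e+|x|^2)$ are integrable, and define
$$
\G[f]=\int_{\R^d}f\log f\dd x+d\int_{\R^d}\int_{\R^d}f(x)\log|x-y|\,f(y)\dd x\dd y\ .
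$$
The double integral converges absolutely. For $|x-y|\geq1$, use
$|x-y|^2\leq(1+|x|^2)(1+|y|^2)$. For $|x-y|<1$, use Young's inequality
$\alpha\beta\leq\alpha\log\alpha+e^\beta$ with $\alpha=f(y)$ and
$\beta=-\frac12\log|x-y|$. Both ${\mathcal C}$ and $\G$ are invariant under
$f\mapsto s^df(a+s\,\cdot)$. In this section, $h=|S^d|^{-1}J^d$.

\begin{thm}\label{log}
Every $f\in{\mathcal C}$ satisfies $\G[f]\geq\G[h]$. Equality holds precisely when
$f(x)=s^{-d}h((x-a)/s)$ for some $s>0$ and $a\in\R^d$.
\end{thm}

\noindent{\bf Proof:} We first check that $\gamma:=\inf_{\mathcal C}\G$ is finite. By
scaling, there is one constant $c>0$ such that
$$
\rho_{y,z}(x)=c\,|y-z|^{d/2}|x-y|^{-3d/4}|x-z|^{-3d/4}
$$
is a probability density for all $y\neq z$. Jensen's inequality gives
$\int f\log f\geq\int f\log\rho_{y,z}$. Integrating this against $f(y)f(z)$ yields
$\G[f]\geq\log c$.

Next, write $f=h\cdot(F\circ\omega)$, and put $H[F]=\int F\log F$ and
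$L[F]=\iint\log(1-t)\,FF$. When (\ref{chord}) is inserted into $\G$, the terms
containing $\log J$ cancel, and
\begin{equation}\label{logsph}
\G[f]=H[F]+\frac d2L[F]+\frac d2\log2-\log|S^d|\ .
\end{equation}
By Lemma~\ref{center} we may assume that $\int\xi\,F=0$. Let $\delta=\G[f]-\gamma$.
The functions $F_j^\pm$ of (\ref{pert}) have integral $1$, and so they correspond to
members of ${\mathcal C}$, on which $\G\geq\gamma$. By Taylor's formula, the average of
$H[F_j^\pm]$ is $H[F]+\eps^2/(2(d+1))+O(\eps^3)$. The average of $L[F_j^\pm]$ is given
by (\ref{avg}). Therefore
\begin{equation}\label{logavg}
0\leq\delta+\frac{\eps^2}{2(d+1)}\Big(1+d\iint t\log(1-t)\,FF\Big)+O(\eps^3)\ .
\end{equation}
Now $t\log(1-t)=\log(1-t)+t-k(t)$, where $k(t)=\sum_{n\geq2}t^n/(n(n-1))$. We have
$\iint t\,FF=|\int\xi F|^2=0$, and $\iint k(t)=L[1]+1/d$ by (\ref{const}). Hence
Lemma~\ref{pos} and (\ref{logsph}) give
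$$
1+d\iint t\log(1-t)\,FF\leq d\big(L[F]-L[1]\big)=2\big(\delta+\gamma-\G[h]-H[F]\big)\ .
$$
Inserting this into (\ref{logavg}), we arrive at
\begin{equation}\label{logfinal}
H[F]+\G[h]-\gamma\leq(d+2)\frac{\delta}{\eps^2}+O(\eps)\ .
\end{equation}
By Jensen's inequality $H[F]\geq0$, with equality only for $F=1$. Letting first
$\delta\to0$ and then $\eps\to0$ shows that $\gamma=\G[h]$. If $f$ is a minimizer, then
$\delta=0$, so $H[F]=0$ and $F=1$. The converse follows from the invariance of $\G$.
\lanbox

For $d=2$ we have $L[1]=\log2-1$, and (\ref{logsph}) gives $\G[h]=-1-\log\pi$. If $f$
has mass $M$, the theorem applied to $f/M$ takes the familiar form
$$
\int_{\R^2}f\log f\dd x+\frac2M\int_{\R^2}\int_{\R^2}f(x)\log|x-y|\,f(y)\dd x\dd y
\geq-M(1+\log\pi-\log M)\ ,
$$
with equality exactly for $f(x)=\frac M\pi s^2(s^2+|x-a|^2)^{-2}$.

\section{Consequences of the descent}

The proofs of the inequalities are now complete. We close with two by-products.

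The first is the compactness of optimizing sequences, a theorem of Lions \cite{Lio}.
Let $F_n$ be centered, with $I_\lambda[F_n]\to C_\lambda$. By (\ref{final}),
$\|F_n\|_q\to1$, and interpolation between $L^1$ and $L^p$ gives $\int F_n\to1$. Hence
$\|(F_n+1)/2\|_p\to1$, and $F_n\to1$ in $L^p$ by uniform convexity. In the logarithmic
case, (\ref{logfinal}) shows that centered minimizing sequences satisfy $H[F_n]\to0$.

The second concerns the fast diffusion flow. In \cite{CCL}, the monotonicity of $\F$
comes from a sharp Gagliardo-Nirenberg-Sobolev inequality of Del Pino and Dolbeault
\cite{DD}, namely $\D[g]\geq0$, where
\begin{gather*}
\D[g]=|S^d|^{-2/d}M^{2/d}E-N\ ,\\
E=\frac{4\|\nabla g\|_2^2}{(d-1)^2}\ ,\qquad
M=\int_{\R^d}g^{2d/(d-1)}\dd x\ ,\qquad N=\int_{\R^d}g^{2(d+1)/(d-1)}\dd x\ .
\end{gather*}
There it is proved with a second flow. It also follows from Theorem~\ref{main} by
Bakry's device of adding variables \cite{BGL}, and so the monotonicity theorem and the
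integral identity of \cite{CCL} for $d\geq3$ are recovered as well. (We do not revisit
the planar version of the identity.)

\begin{thm}\label{flow}
Let $d\geq3$, $\lambda=d-2$ and $m=d/(d+2)$. Let $f\in L^p(\R^d)$ be non-negative and
non-zero, with $|x|^{d+2}f(x)$ bounded outside some ball. Let $u$ solve
$\partial_\tau u=\Delta u^m$ with $u(\cdot,0)=f$, and put $g=u^{(d-1)/(d+2)}$. Then
\begin{equation}\label{ident}
\frac{\rm d}{{\rm d}\tau}\F[u]=-2\D[g]\leq0\quad\text{for }\tau>0\ ,\qquad{\rm and}\qquad
\F[f]=2\int_0^\infty\D[g(\cdot,\tau)]\dd\tau\ .
\end{equation}
\end{thm}

\noindent{\bf Proof:} We quote the following facts about the equation. The solution is
smooth and positive for $\tau>0$, it tends to $f$ in $L^1$ as $\tau\to0$, and
$\|u\|_p\leq\|f\|_p$ \cite{HP,Vaz}. From any positive time on, it lies between two
Barenblatt solutions \cite{BV}. In particular, $\|u\|_p\to0$ as $\tau\to\infty$, and
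$u$ is comparable to $(1+|x|)^{-d-2}$ on compact intervals of positive times.

Since $R^{d+2}u(Rx,\tau)$ solves the same equation, interior parabolic estimates on a
fixed annulus show that $|\nabla^ju|$ is at most a multiple of $(1+|x|)^{-d-2-j}$ on such
intervals, for $j\leq2$. We may therefore differentiate and integrate by parts, as in
\cite{CCL}:
$$
\frac{\rm d}{{\rm d}\tau}\F[u]
=2C_SM^{2/d}\int_{\R^d}u^{p-1}\Delta u^m\dd x+2\int_{\R^d}u^{1+m}\dd x
=-2C_SM^{2/d}\,\frac{d(d-2)}{4}E+2N=-2\D[g]\ .
$$
By uniform convexity, $u\to f$ in $L^p$ as $\tau\to0$. By Lemma~\ref{finite} and
polarization, $\F$ is continuous on $L^p$. Integration in $\tau$ now gives the identity.

It remains to see that $\D[g]\geq0$. By duality, (\ref{hlsf}) in dimension $d+2$ gives
the Sobolev inequality
$$
\|\nabla U\|_2^2\geq\frac{d(d+2)}{4}|S^{d+2}|^{2/(d+2)}\|U\|_{2(d+2)/d}^2\ ,
\qquad\text{where}\quad|S^{d+2}|=\frac{2\pi}{d+1}|S^d|\ .
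$$
Take $U(x,y)=(g(x)^{-2/(d-1)}+b|y|^2)^{-d/2}$ with $y\in\R^2$ and $b=E/(2M)$.
Integrating out $y$, we find
$$
\|U\|_{2(d+2)/d}^{2(d+2)/d}=\frac{\pi N}{(d+1)b}\ ,\qquad
\|\nabla U\|_2^2=\frac{\pi}{(d+1)b}\Big(\frac{d^2}{4}E+d\,bM\Big)
=\frac{\pi E}{(d+1)b}\,\frac{d(d+2)}{4}\ .
$$
The Sobolev inequality becomes $E^{d+2}\geq(|S^d|E/M)^2N^d$, which is $\D[g]\geq0$.
\lanbox

The substitution $1+\tau=e^{4t/(d+2)}$ puts the identity in (\ref{ident}) into the form
given in \cite{CCL}.

\end{document}
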